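\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\ep}{\hfill {$\Box$}}
\newcommand{\W}{{\cal W}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\title{Mourre Theory for Unitary Operators\\ without Differential Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a unitary operator $U$ which satisfies a local Mourre estimate with respect to a self-adjoint operator $A$. By a theorem of Astaburuaga, Bourget and Cort\'es, if $U\in{\cal C}^{1,1}(A)$ then, locally, $U$ has finite point spectrum and no singular continuous spectrum, and away from the eigenvalues its resolvent has continuous boundary values on the Besov space $({\cal D}(A),{\cal H})_{1/2,1}$. We give a short self-contained proof which works with the resolvent of $U$ itself, without deforming it. A single energy inequality yields both the bound and the continuity, and it does so on a larger space of vectors.
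\end{abstract}

\section{Introduction}

The long-time behavior of a discrete unitary dynamics, such as a periodically driven quantum system or a quantum walk, is encoded in the boundary values of a resolvent on the unit circle. Positive commutators are a standard way to obtain these values \cite{p}, \cite{mo}, \cite{abmg}.

Mourre's method was adapted to unitary operators in \cite{abcf} and, through the Cayley transform, in \cite{frt}. The theorem considered here, which assumes only ${\cal C}^{1,1}(A)$ regularity and no spectral gap, is due to Astaburuaga, Bourget and Cort\'es \cite{abc}. Kruse \cite{kr} recently gave an independent proof, and Asch and Bourget \cite{ab} obtained a version for contractions. These three proofs follow the scheme of \cite{abmg} Chapter 7. The operator $U$ is replaced by a regularized and deformed family. The deformed resolvent is shown to exist and to obey quadratic estimates. Its matrix elements then satisfy a differential inequality in the deformation parameter, which has to be integrated.

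For self-adjoint operators, Gol\'enia and Jecko \cite{gj} and G\'erard \cite{ge} replaced differential inequalities by commutators with bounded functions of $A$. They assume $C^2(A)$ regularity, at least locally, and bound the resolvent between weights $\bra A\ket^{-s}$, $s>1/2$. Theirs are the abstract arguments closest to the one below. We borrow three further ideas. The averaged norms $N_L$ are translation invariant versions of the norm of Agmon and H\"ormander \cite{ah}. Resolvent bounds between unit spectral intervals of $A$ go back to Mourre \cite{mo2}, see also \cite{jp}. Deducing continuity from a Besov bound and a radiation condition is familiar for Schr\"odinger operators \cite{is}, \cite{aiis}.

In this note, we show that a direct commutator argument gives the whole theorem of \cite{abc}, with none of the steps of the scheme above. We test the equation $(1-zU^*)u=\psi$ against a smooth step function of $A$ which rises across a long interval $I$. This bounds the mean mass of $u$ on $I$, up to a small multiple of the largest such mean, and taking the supremum over $I$ absorbs the error. When $I$ lies to the right of the support of $\psi$, the same inequality is a radiation condition, from which continuity follows. The errors are handled by one lemma. The only outside tools are textbook facts: the spectral theorem, Fourier inversion and the weak convergence of Poisson integrals.

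The theorem is stated in Section 2 and illustrated in Section 3. Section 4 contains its proof, except for the lemma on the errors, which is proved in Section 5.\\

\noindent{\bf Notations:} ${\cal H}$ is a complex Hilbert space, with inner product antilinear in the first variable. ${\mathbb D}$ is the open unit disk and ${\mathbb T}={\mathbb R}/2\pi{\mathbb Z}$. The operator $U$ is unitary, with spectral measure $E(\cdot)$ on ${\mathbb T}$ and set of eigenvalues $\sigma_{pp}(U)$. The operator $A$ is self-adjoint, with domain ${\cal D}(A)$ and spectral measure $P(\cdot)$, and $\bra A\ket=(1+A^2)^{1/2}$. For $z\in{\mathbb D}$, $t\in{\mathbb R}$ and $X\in{\cal B}({\cal H})$, we write $\Re X=(X+X^*)/2$ and
\[
R(z)=(1-zU^*)^{-1},\qquad \W_tX=e^{itA}Xe^{-itA},\qquad \Delta(X)=X-UXU^* .
\]
The length of an interval $I$ is $|I|$. The constant $C$ may change from line to line.

\section{The Abstract Result}

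We first recall the two hypotheses, regularity and positivity.

\begin{defin} $U$ belongs to $C^1(A)$ if the form $\bra A\varphi,U\psi\ket-\bra\varphi,UA\psi\ket$ on ${\cal D}(A)\times{\cal D}(A)$ is represented by a bounded operator, denoted by $[A,U]$. It belongs to ${\cal C}^{1,1}(A)$ if
\[
\int_0^1\omega(t)\,\frac{dt}{t^2}<\infty,\qquad\mbox{where}\quad \omega(t)=\|\W_tU+\W_{-t}U-2U\| .
\]
\end{defin}

Let $U\in C^1(A)$. Since $A$ is self-adjoint, $U$ and $U^*$ preserve ${\cal D}(A)$. Thus $A-UAU^*$ extends to the bounded self-adjoint operator
\[
B=[A,U]U^* .
\]
Differentiating matrix elements between vectors of ${\cal D}(A)$ gives, as a strong integral,
\begin{equation}\label{ftc}
\W_tU-U=i\int_0^t\W_s[A,U]\,ds .
\end{equation}

\begin{defin} $U$ is propagating with respect to $A$ on $\Theta\subset{\mathbb T}$ if $U\in C^1(A)$ and
\begin{equation}\label{mourre}
E(\Theta)BE(\Theta)\geq aE(\Theta)+K
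\end{equation}
for some $a>0$ and some compact $K$. It is strictly propagating if one can take $K=0$.
\end{defin}

\noindent{\bf Remark:} Conjugation by $U$ shows that replacing $B$ by $U^*BU=U^*AU-A$, as in \cite{abc}, gives an equivalent definition.\\

The interpolation space ${\cal K}=({\cal D}(A),{\cal H})_{1/2,1}$ consists of the vectors $\psi\in{\cal H}$ such that
\[
\sum_{j\geq0}2^{-j/2}k(2^j,\psi)<\infty,\qquad k(t,\psi)=\inf_{\psi_0\in{\cal D}(A)}\big(\|\bra A\ket\psi_0\|+t\|\psi-\psi_0\|\big) .
\]
We work with the space ${\cal L}$ of the vectors such that
\[
\|\psi\|_{\cal L}=\sum_{n\in{\mathbb Z}}\|P([n,n+1))\psi\|<\infty .
\]
It contains ${\cal K}$. Indeed, the shell $Z_j=\{2^j\leq|y|\leq2^{j+1}\}$ satisfies $2^j\|P(Z_j)\psi\|\leq k(2^j,\psi)$ and contains $2^{j+1}$ intervals $[n,n+1)$. The shells with $j\geq0$ account for all $n\neq-1,0$, so the Cauchy--Schwarz inequality gives $\|\psi\|_{\cal L}\leq2\|\psi\|+\sqrt2\sum_{j\geq0}2^{-j/2}k(2^j,\psi)$.

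\begin{thm}\label{main} Let $\Theta\subset{\mathbb T}$ be open, and let $U\in{\cal C}^{1,1}(A)$ be propagating with respect to $A$ on $\Theta$. Write $e^{i\Theta'}=e^{i\Theta}\setminus\sigma_{pp}(U)$. Then:
\begin{itemize}
\item[(i)] The eigenvalues of $U$ in $e^{i\Theta}$ have finite total multiplicity.
\item[(ii)] For all $\varphi,\psi$ in ${\cal L}$, and in particular in ${\cal K}$, the functions $z\mapsto\bra\varphi,(1-zU^*)^{-1}\psi\ket$ and $z\mapsto\bra\varphi,(1-\bar z^{-1}U^*)^{-1}\psi\ket$ have continuous extensions from ${\mathbb D}$ to ${\mathbb D}\cup e^{i\Theta'}$.
\item[(iii)] $U$ has no singular continuous spectrum in $e^{i\Theta}$.
\end{itemize}
In the strictly propagating case, the spectrum of $U$ in $e^{i\Theta}$ is purely absolutely continuous.
\end{thm}

\noindent{\bf Remark:} For vectors in ${\cal K}$, this is Theorem 2.3 of \cite{abc}.\\

\noindent{\bf Remark:} We have $(1-\bar z^{-1}U^*)^{-1}=1-R(z)^*$, which also defines the left side at $z=0$. So only the first function in (ii) needs to be studied.

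\section{On the Bilateral Shift}

This example is not used in the proof, but it shows what to look for. Let ${\cal H}=\ell^2({\mathbb Z})$, $Ue_n=e_{n+1}$ and $Ae_n=ne_n$. Then $\W_tU=e^{it}U$ and $B=1$, so the theorem applies with $\Theta={\mathbb T}$. Here ${\cal L}=\ell^1({\mathbb Z})$ is strictly larger than ${\cal K}$, which does not contain $\sum_{j\geq1}j^{-2}e_{2^j}$. We have
\[
\Delta(h(A))=h(A)-h(A-1),\qquad (R(z)\psi)_n=\sum_{k\geq0}z^k\psi_{n+k} .
\]
Thus $\Delta$ acts as a derivative on slowly varying functions of $A$. The sequence $R(z)\psi$ is bounded by $\|\psi\|_{\cal L}$, and it vanishes to the right of the support of $\psi$. Lemma \ref{chain} and Corollary \ref{bound} are the general forms of these three facts.

\section{On the proof of Theorem \ref{main}}

The hypotheses of Theorem \ref{main} are assumed from now on. The proof has two parts:
\begin{itemize}
\item counting the eigenvalues, and removing $E(\Theta)$ and $K$ from (\ref{mourre}) (Paragraph 4.1);
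\item an energy inequality for $R(z)\psi$, and its consequences (Paragraph 4.2).
\end{itemize}
They are put together in Paragraph 4.3.

\subsection{The Virial argument and the Mourre estimate}

The first lemma is the usual Virial argument \cite{mo}, \cite{abcf}, \cite{abc}.

\begin{lem}\label{virial} Statement (i) holds. If $K=0$, there is no eigenvalue in $e^{i\Theta}$.
\end{lem}
\noindent{\bf Proof:} Let $\varphi$ be a unit eigenvector with eigenvalue in $e^{i\Theta}$. Then $\bra\varphi,\Delta(X)\varphi\ket=0$ for every bounded $X$. By (\ref{ftc}), $\Delta(e^{itA})/(it)=(it)^{-1}(\W_tU-U)e^{itA}U^*$ tends strongly to $B$ as $t\to0$. Hence $\bra\varphi,B\varphi\ket=0$, and (\ref{mourre}) gives $\bra\varphi,K\varphi\ket\leq-a$. This is impossible if $K=0$. Since $K$ is compact, it cannot hold along an infinite orthonormal sequence. \ep

\begin{lem}\label{global} Let $\zeta\in e^{i\Theta'}$. There exist $c,M>0$ and $\rho\in(0,1/2)$ such that
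\begin{equation}\label{pos}
B+M\,\Re(1-zU^*)\geq c\qquad\mbox{for all } z\in\Omega:=\{z\in{\mathbb D};\,|z-\zeta|<\rho\} .
\end{equation}
\end{lem}
\noindent{\bf Proof:} By norm continuity in $z$, it suffices to find $M$ with $B+M\Re(1-\zeta U^*)\geq a/2$. Suppose there is none. Since $2\Re(1-\zeta U^*)=(U-\zeta)^*(U-\zeta)$, there are unit vectors $u_n$ with
\[
\bra u_n,Bu_n\ket+n\|(U-\zeta)u_n\|^2<a/2 .
\]
Then $(U-\zeta)u_n\to0$. As $\Theta$ is open, $u_n-E(\Theta)u_n\to0$. As $\zeta$ is not an eigenvalue, $u_n\to0$ weakly, so $Ku_n\to0$. Now (\ref{mourre}) gives $\liminf\bra u_n,Bu_n\ket\geq a$, a contradiction. \ep

\subsection{The energy inequality}

We fix $\zeta$, $c$, $M$ and $\Omega$ as in Lemma \ref{global}. For $L\geq1$ and $u\in{\cal H}$, let
\[
N_L(u)=\sup_{|I|\geq L}|I|^{-1/2}\|P(I)u\|\leq\|u\| ,
\]
where $I$ runs over bounded intervals. This quantity is nonincreasing in $L$. Enlarging short intervals gives the first inequality below, and splitting ${\mathbb R}$ into unit intervals gives the second:
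\begin{equation}\label{dual}
N_1(u)^2\leq LN_L(u)^2,\qquad |\bra u,h(A)\psi\ket|\leq\|h\|_\infty N_1(u)\|\psi\|_{\cal L} .
\end{equation}

Fix an even smooth function $g$ with values in $[0,1]$, equal to $1$ on $[-1/2,1/2]$ and supported in $[-1,1]$. Let $f(y)=\int_{-\infty}^yg(s)^2\,ds$, so that $0\leq f\leq2$. To an interval $I$ with center $x$ and length $L\geq1$, we attach
\[
A_I=(A-x)/L,\qquad f_I=f(A_I),\qquad g_I=L^{-1/2}g(A_I) .
\]
By the choice of $g$,
\begin{equation}\label{window}
L^{-1}\|P(I)u\|^2\leq\|g_Iu\|^2\leq2N_L(u)^2 .
\end{equation}
Formally $\Delta(A)=B$, so the chain rule suggests that $\Delta(f_I)\approx g_IBg_I$. The next lemma, proved in Section 5, makes this precise. It is the only place where $U\in{\cal C}^{1,1}(A)$ is used, and it does not involve (\ref{mourre}).

\begin{lem}\label{chain} There is a function $\epsilon(L)$, tending to $0$ as $L\to\infty$, such that for every interval $I$ of length $L\geq1$ and all $u,v\in{\cal H}$,
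\begin{align}
|\bra v,\Delta(f_I)u\ket-\bra g_Iv,Bg_Iu\ket|&\leq\epsilon(L)N_L(v)N_L(u),\label{err1}\\
\|\Delta(g_I)u\|&\leq\epsilon(L)N_L(u).\label{err2}
\end{align}
\end{lem}

\begin{prop}\label{energy} Let $z\in\Omega$, $\psi\in{\cal H}$ and $u=R(z)\psi$. For every interval $I$ of length $L\geq1$,
\begin{equation}\label{en}
c\|g_Iu\|^2\leq\Re\bra u,(2f_I+Mg_I^2)\psi\ket+(1+2M)\,\epsilon(L)N_L(u)^2 .
\end{equation}
\end{prop}
\noindent{\bf Proof:} We have $zU^*u=u-\psi$. Since $|z|<1$ and $f_I\geq0$,
\[
\bra u,\Delta(f_I)u\ket\leq\bra u,f_Iu\ket-\bra u-\psi,f_I(u-\psi)\ket\leq2\Re\bra u,f_I\psi\ket .
\]
By (\ref{err1}), it follows that
\[
\bra g_Iu,Bg_Iu\ket\leq2\Re\bra u,f_I\psi\ket+\epsilon(L)N_L(u)^2 .
\]
Next, $(1-zU^*)g_Iu=g_I\psi-zU^*\Delta(g_I)u$. So (\ref{window}) and (\ref{err2}) give
\[
\Re\bra g_Iu,(1-zU^*)g_Iu\ket\leq\Re\bra u,g_I^2\psi\ket+2\epsilon(L)N_L(u)^2 .
\]
It remains to apply (\ref{pos}) to the vector $g_Iu$. \ep\\

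We call $\psi$ localized if $\psi=P([-n,n])\psi$ for some $n$. Such vectors are dense in ${\cal L}$ and in ${\cal H}$. We write $f_\pm$, $g_\pm$ for the operators attached to the interval with center $\pm2L$ and length $L$.

\begin{cor}\label{bound}
\begin{itemize}
\item[(a)] There is $C>0$ such that $N_1(R(z)\psi)\leq C\|\psi\|_{\cal L}$ for all $z\in\Omega$ and $\psi\in{\cal L}$.
\item[(b)] If $\psi$ is localized, then $\|g_+R(z)\psi\|\to0$ as $L\to\infty$, uniformly in $z\in\Omega$.
\end{itemize}
\end{cor}
\noindent{\bf Proof:} Choose $L_0\geq1$ such that $(1+2M)\epsilon(L)\leq c/2$ for all $L\geq L_0$. Take the supremum in (\ref{en}) over all $I$ with $|I|\geq L_0$. By (\ref{dual}) and (\ref{window}),
\[
cN_{L_0}(u)^2\leq(4+M)N_1(u)\|\psi\|_{\cal L}+\frac c2N_{L_0}(u)^2 .
\]
The last term is finite because $u\in{\cal H}$, so it can be absorbed. As $N_1(u)^2\leq L_0N_{L_0}(u)^2$, we obtain (a) with $C=2L_0(4+M)/c$.

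If $\psi$ is localized and $L$ is large, then $f_+\psi=g_+\psi=0$. Hence (\ref{en}) gives $c\|g_+u\|^2\leq(1+2M)\epsilon(L)N_1(u)^2$, and (b) follows from (a). \ep

\begin{prop}\label{cont} For all $\varphi,\psi\in{\cal L}$, the function $F(z)=\bra\varphi,R(z)\psi\ket$ is uniformly continuous on $\Omega$.
\end{prop}
\noindent{\bf Proof:} By (\ref{dual}) and Corollary \ref{bound} (a), $|F|\leq C\|\varphi\|_{\cal L}\|\psi\|_{\cal L}$ on $\Omega$. By density, we may therefore assume that $\varphi$ and $\psi$ are localized. For $z,w\in\Omega$, set
\[
u=R(z)\psi,\qquad v=R(w)^*\varphi=(1-\bar wU)^{-1}\varphi .
\]
Replacing $(U,A)$ by $(U^*,-A)$ preserves the regularity hypotheses and the norms $N_L$, exchanges $g_+$ and $g_-$, and turns $B$ into $U^*BU$. Conjugating (\ref{pos}) by $U$ shows that it holds for the new pair at the point $\bar w$. So Corollary \ref{bound} applies to $v$ too. Uniformly in $z,w\in\Omega$, we thus have
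\begin{equation}\label{rad}
N_1(u)+N_1(v)\leq C,\qquad \lim_{L\to\infty}\big(\|g_+u\|+\|g_-v\|\big)=0 .
\end{equation}

Let $\chi=(f_--f_+)/f(1)$. This function of $A$ takes values in $[0,1]$, equals $1$ on $[-L,L]$ and vanishes outside $[-3L,3L]$. Take $L$ so large that $\chi\varphi=\varphi$, $\chi\psi=\psi$ and $g_\pm\varphi=0$. Then $F(z)=\bra\varphi,\chi u\ket$ and $F(w)=\bra v,\chi\psi\ket$. Since $zU^*u=u-\psi$ and $U^*(v-\varphi)=\bar wv$,
\begin{align*}
z\bra v-\varphi,\Delta(\chi)u\ket&=z\bra v-\varphi,\chi u\ket-w\bra v,\chi(u-\psi)\ket\\
&=(z-w)\bra v,\chi u\ket-zF(z)+wF(w) .
\end{align*}
Here $|\bra v,\chi u\ket|\leq6LN_1(v)N_1(u)\leq CL$. Moreover, by (\ref{err1}),
\[
|\bra v-\varphi,\Delta(f_\pm)u\ket|\leq\|B\|\,\|g_\pm v\|\,\|g_\pm u\|+C\epsilon(L) .
\]
By (\ref{window}) and (\ref{rad}), for either sign one of the factors $\|g_\pm v\|$, $\|g_\pm u\|$ is bounded and the other tends to $0$. Therefore
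\[
|zF(z)-wF(w)|\leq CL|z-w|+\eta(L),
\]
where $C$ and $\eta$ do not depend on $z,w$, and $\eta(L)\to0$ as $L\to\infty$. Taking first $L$ large and then $|z-w|$ small shows that $zF(z)$ is uniformly continuous on $\Omega$. So is $F$, because $|z|>1/2$ there. \ep

\subsection{Proof of Theorem \ref{main}}

Statement (i) is Lemma \ref{virial}. In particular, $\Theta'$ is open. By Proposition \ref{cont}, the function $\bra\varphi,R(z)\psi\ket$ is uniformly continuous on the part of ${\mathbb D}$ near any given $\zeta\in e^{i\Theta'}$. It therefore extends continuously to ${\mathbb D}\cup e^{i\Theta'}$, which proves (ii).

Let $\varphi\in{\cal L}$. The Poisson integral of the measure $\mu=\bra\varphi,E(\cdot)\varphi\ket$ is $2\Re\bra\varphi,R(re^{i\theta})\varphi\ket-\|\varphi\|^2$. As $r\to1^-$, it converges locally uniformly on $\Theta'$ by (ii), while its product with $d\theta/2\pi$ converges weakly to $\mu$. So $\mu$ has a continuous density on $\Theta'$. Since ${\cal L}$ is dense in ${\cal H}$, $E$ vanishes on every Borel subset of $\Theta'$ of Lebesgue measure zero. As $\Theta\setminus\Theta'$ is finite, (iii) follows. If $K=0$, then $\Theta'=\Theta$ by Lemma \ref{virial}, which gives the last assertion. \ep

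\section{Regularity and Commutator Estimates}

It remains to prove Lemma \ref{chain}. Nothing in this section depends on the results of Section 4.

\subsection{Two properties of the class ${\cal C}^{1,1}(A)$}

Part (a) below is a form of the known inclusion ${\cal C}^{1,1}(A)\subset C^1_u(A)$ (\cite{abmg} Chapter 5). Part (b) is an estimate of Jackson type, as in approximation theory. We prove both.

\begin{lem}\label{reg}
\begin{itemize}
\item[(a)] For $t\neq0$, $\Delta(e^{itA})=itB_te^{itA}$, where $\|B_t\|\leq\|B\|$ and $\lim_{t\to0}\|B_t-B\|=0$.
\item[(b)] Let $\tau(r)$ be the supremum of $\|P(J)UP(J')\|$ over all intervals $J,J'$, bounded or not, at distance at least $r$ from each other. The nonincreasing function $\tau$ is integrable on $(0,\infty)$.
\end{itemize}
\end{lem}
\noindent{\bf Proof:} (a) Let $D=[A,U]$ and $D_t=(\W_tU-U)/(it)$. The identity holds with $B_t=D_t(\W_tU)^*$. By (\ref{ftc}), the map $t\mapsto\W_tU$ is Lipschitz, $\|D_t\|\leq\|D\|=\|B\|$, and $D_t\to D$ strongly as $t\to0$. We need convergence in norm. For $0<s<1$,
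\[
\int_s^{2s}D_t\,\frac{dt}t=\int_1^2D_t\,\frac{dt}t-\int_s^1(D_{2t}-D_t)\,\frac{dt}t .
\]
As $s\to0$, the left side tends strongly to $(\log2)D$. The right side converges in norm, because $\|D_{2t}-D_t\|=\omega(t)/(2t)$. Now the operators $X$ for which $r\mapsto\W_rX$ is norm continuous form a norm closed space. This space contains the left side, since $\|\W_rD_t-D_t\|\leq2|r|\|D\|/t$. Hence it contains $D$, and (\ref{ftc}) gives $\|D_t-D\|\to0$.

(b) Fix an even Schwartz function $\kappa$ with integral $1$, such that $\int\kappa(t)e^{it\xi}\,dt=0$ for $|\xi|\geq1$. If $J$ and $J'$ are at distance at least $r>0$, then
\[
\int\kappa(t)\,P(J)(\W_{t/r}U)P(J')\,dt=0 .
\]
To see this, we may assume that $J$ and $J'$ are bounded, by taking strong limits. Partition them into small intervals $J_k\ni y_k$ and $J'_l\ni y'_l$. The sums $\sum_{k,l}e^{it(y_k-y'_l)/r}P(J_k)UP(J'_l)$ integrate to zero against $\kappa$. They have norm at most $1$ and tend to $P(J)(\W_{t/r}U)P(J')$ as the mesh tends to $0$, so dominated convergence applies.

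Since $\kappa$ is even, we deduce that
\[
-2P(J)UP(J')=\int\kappa(t)\,P(J)\big(\W_{t/r}U+\W_{-t/r}U-2U\big)P(J')\,dt .
\]
Hence $\tau(r)\leq\int_0^\infty|\kappa(t)|\,\omega(t/r)\,dt$. Substituting $s=t/r$ and recalling that $\omega\leq4$, we get
\[
\int_0^\infty\tau(r)\,dr\leq\int_0^\infty t|\kappa(t)|\,dt\int_0^\infty\omega(s)\,\frac{ds}{s^2}<\infty .
\]
\ep

\subsection{On the proof of Lemma \ref{chain}}

Let $I$ have center $x$ and length $L\geq1$. The symbols $o$ and $O$ refer to operator norms as $L\to\infty$, and all estimates are uniform in $x$. Let $T$ be either of the self-adjoint operators
\[
\Delta(f_I)-g_IBg_I,\qquad \Delta(g_I)^2 .
\]
Both (\ref{err1}) and (\ref{err2}) follow if we show that $|\bra v,Tu\ket|\leq o(1)N_L(v)N_L(u)$. We first bound the norm of $T$, then its part far from $I$, and finally sum over dyadic intervals.\\

\noindent{\bf Step 1: $L\|T\|=o(1)$.} Let $h$ be a real smooth function with $h'$ supported in $[-1,1]$. Write $h'(y)=\int m(t)e^{ity}\,dt$, with $m$ a Schwartz function. Then
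\[
h(A_I)=h(0)+\int m(t)\,\frac{e^{itA_I}-1}{it}\,dt .
\]
The integral converges absolutely on each vector of ${\cal D}(A)$, a space preserved by $U^*$. Since $\Delta$ annihilates constants, Lemma \ref{reg} (a) and dominated convergence give
\[
L\,\Delta(h(A_I))=\int m(t)B_{t/L}e^{itA_I}\,dt=Bh'(A_I)+o(1) .
\]
We use this three times. If $h'=g$, the self-adjointness of the left side shows that $[B,g(A_I)]=o(1)$. If $h=f$, we then get $L\Delta(f_I)=g(A_I)Bg(A_I)+o(1)$. If $h=g$, we get $\Delta(g(A_I))=O(1/L)$. This proves the claim for both choices of $T$.\\

\noindent{\bf Step 2: $\|(1-Q_k)T\|\leq C\tau(2^kL)$}, where $Q_k=P([x-2^{k+1}L,x+2^{k+1}L])$ and $k\geq0$. Let $h$ be $f$ or $g$. The intervals $J=(x+2^{k+1}L,\infty)$ and $J'=(-\infty,x+L]$ are at distance at least $2^kL$. Since $h-h(1)$ vanishes on $[1,\infty)$,
\[
P(J)\Delta(h(A_I))=-P(J)UP(J')\big(h(A_I)-h(1)\big)U^* .
\]
This operator has norm at most $2\tau(2^kL)$. The left half-line is treated in the same way, with $h-h(-1)$. The claim follows, because $(1-Q_k)g_I=0$ and $\|\Delta(g_I)\|\leq2$.\\

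\noindent{\bf Step 3: summation.} Since $Q_k\to1$ strongly, telescoping $Q_kTQ_k$ gives, in the strong sense,
\[
T=Q_0TQ_0+\sum_{k\geq0}\Big((Q_{k+1}-Q_k)TQ_{k+1}+Q_kT(Q_{k+1}-Q_k)\Big) .
\]
As $T=T^*$, the term of index $k$ contributes at most $2\|(1-Q_k)T\|\,\|Q_{k+1}v\|\,\|Q_{k+1}u\|$ to $|\bra v,Tu\ket|$. Also $\|Q_ku\|^2\leq2^{k+2}LN_L(u)^2$, and likewise for $v$. By Step 2,
\[
|\bra v,Tu\ket|\leq\Big(4L\|T\|+C\sum_{k\geq0}2^kL\,\tau(2^kL)\Big)N_L(v)N_L(u) .
\]
The first term in the bracket tends to $0$ by Step 1. Since $\tau$ is nonincreasing, the series is at most $2\int_{L/2}^\infty\tau(r)\,dr$, which tends to $0$ by Lemma \ref{reg} (b). \ep

\end{document}
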